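\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Hitting sets and the threshold for $k$-fold sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an abelian group $\Gamma$ of order $n$, let $f_k(\Gamma)$ be the largest $m$ such that deleting at most $m$ elements from $\Gamma$ always leaves a $k$-fold sumset. Chae and Lee proved that $f_k(\Gamma)\le\widetilde O(n^{(2k-1)/(4k-3)})$ and conjectured that $f_k(\Gamma)=\widetilde\Theta(n^{1/k})$ whenever $\gcd(n,k)=1$. Under this hypothesis, we show that
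\[
f_2(\Gamma)=n^{1/2+o(1)},\qquad f_3(\Gamma)=\widetilde\Theta\big(n^{1/2}\big),\qquad f_4(\Gamma)=n^{2/5+o(1)},
\]
and that the conjecture fails for every $k\ge3$. The case $k=2$ determines the exponent in a problem of Green. For large $k$, we prove that
\[
n^{c/\log k}\le f_k(\ZZ_n)\le n^{C\log\log k/\log k}.
\]
We also show that for every $k\ge3$, a random Cayley sum $k$-graph of density $p$ has independence number $\widetilde O(1/p)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in additive combinatorics is which subsets of an abelian group $\Gamma$ can be written as a \emph{$k$-fold sumset} $kA=\{a_1+\dots+a_k:a_i\in A\}$. Green observed that every subset of $\ZZ_p$ with a very small complement is of the form $2A$, and asked how large the complement may be (see~\cite{A07,CrootLev}). For a finite abelian group $\Gamma$ and an integer $k\ge2$, we write $f_k(\Gamma)$ for the largest integer $m$ such that $\Gamma\setminus F$ is a $k$-fold sumset for every $F\subseteq\Gamma$ with $|F|\le m$.

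For primes $p$, Green proved that $f_2(\ZZ_p)\ge\Omega(\log p)$ and, with Gowers, that $f_2(\ZZ_p)\le\widetilde O(p^{2/3})$. Alon~\cite{A07} raised the lower bound to $\widetilde\Omega(p^{1/2})$. The exponent $2/3$ was lowered only recently.

\begin{theorem}[Alon--Pham~\cite{AP}]
Every abelian group $\Gamma$ of order $n$ satisfies $f_2(\Gamma)\le\widetilde O(n^{3/5})$.
\end{theorem}

For general $k$, Balogh, Liu, and Sharifzadeh~\cite{BLS} obtained an upper bound on $f_k(\ZZ_p)$ with exponent $k/(2k-1)$. To our knowledge, the best exponents so far are the following.

\begin{theorem}[Chae--Lee~\cite{CL}]\label{thm:CL}
Let $k\ge2$ and let $\Gamma$ be an abelian group of order $n$. Then $f_k(\Gamma)\le\widetilde O(n^{(2k-1)/(4k-3)})$. If $\gcd(n,k)=1$, then $f_k(\Gamma)\ge\widetilde\Omega(n^{1/k})$.
\end{theorem}

Chae and Lee conjectured that $f_k(\Gamma)=\widetilde\Theta(n^{1/k})$ when $\gcd(n,k)=1$, and in particular that the exponent tends to zero as $k$ grows. The exponent of their upper bound exceeds $1/2$ for every $k$. Our main result improves the upper bound of Theorem~\ref{thm:CL} for all $k\ge2$ and the lower bound for all $k\ge3$.

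\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\Gamma$ be an abelian group of sufficiently large order $n$. Then
\[
f_k(\Gamma)\le n^{\beta_k}\exp\Big(O\big(\sqrt{\log n\log\log n}\big)\Big),\qquad\text{where }\ \beta_k=\frac{\lceil k/2\rceil}{k+\lceil k/2\rceil-1}\le\frac12 .
\]
If $\gcd(n,k)=1$, then
\[
f_k(\Gamma)\ge\Omega\left(\frac{n^{\min\{1/2,\,2/(k+1)\}}}{(\log n)^{k-1}}\right).
\]
\end{theorem}

The two exponents agree for $k=2,3,4$, where they equal $1/2$, $1/2$, and $2/5$. In particular, $f_2(\ZZ_p)=p^{1/2+o(1)}$, which gives the exponent in Green's problem. The conjecture of Chae and Lee thus holds up to a factor $n^{o(1)}$ for $k=2$ and is false for every $k\ge3$. Our second result confirms that the exponent tends to zero, but shows that in cyclic groups it is $(\log k)^{-1+o(1)}$.

\begin{theorem}\label{thm:large}
There are absolute constants $c,C,k_0>0$ with the following property. If $k\ge k_0$ and $\Gamma$ is an abelian group of order $n\ge n_0(k)$, then
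\[
f_k(\Gamma)\le n^{C\log\log k/\log k}.
\]
If moreover $\Gamma$ is cyclic, or all prime factors of $n$ exceed $2k$, then
\[
f_k(\Gamma)\ge n^{c/\log k}.
\]
\end{theorem}

The upper bounds in~\cite{A07,AP,CL} come from random Cayley sum graphs and hypergraphs. Let $S$ be a $p$-random subset of $\Gamma$. The edges of the $k$-graph $\Cay_k^+(\Gamma;p)$ are the $k$-multisets of $\Gamma$ whose sum lies in $S$. Its \emph{$k$-partite hole number} $\alpha_k$ is the largest $s$ such that $A_1+\dots+A_k$ avoids $S$ for some sets $A_1,\dots,A_k$ of size $s$. This is an upper bound for the independence number. Chae and Lee~\cite{CL} proved that $\alpha_k\le\widetilde O(p^{-(2k-1)/(2k-2)})$ with high probability, extending the bound $\widetilde O(p^{-3/2})$ of Alon and Pham for graphs. Alon~\cite{A13} conjectured that the independence number of a random Cayley graph is $\widetilde O(1/p)$. We prove the analogous statement in every uniformity $k\ge3$, which also sharpens Theorem~\ref{thm:main} for $k=3$.

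\begin{theorem}\label{thm:ind}
Let $\Gamma$ be an abelian group of order $n$, let $k\ge3$, and let $p\in(0,1/2]$. With high probability,
\[
\alpha_k(\Cay_k^+(\Gamma;p))\le O\big(p^{-1}(\log n)^4\big).
\]
Consequently, $f_3(\Gamma)\le O\big(n^{1/2}(\log n)^{5/2}\big)$.
\end{theorem}

The first bound is optimal up to the logarithmic factor; see the end of Section~\ref{subsec:random}.

\paragraph{Remark.} Chae and Lee report that Balogh, Lee, and Methuku independently obtained results similar to theirs; we have not seen that manuscript. Abiad, van de Berg, and Mattheus~\cite{ABM} proved a symmetric version of the lower bound $\widetilde\Omega(n^{1/k})$ in vector spaces.

\paragraph{Organization.} Section~\ref{sec:pre} collects our tools and explains how our approach differs from earlier ones. The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:large} are proved in Section~\ref{sec:lb}. Section~\ref{sec:ub} contains the upper bounds and the proof of Theorem~\ref{thm:ind}.

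\section{Preliminaries}\label{sec:pre}

From now on, $\Gamma$ is an abelian group whose order $n$ is sufficiently large in terms of $k$. Implied constants may depend on $k$, and logarithms are natural unless a base is shown. We put $0A=\{0\}$ and write $y\cdot A=\{ya:a\in A\}$ for a dilate.

\subsection{Probabilistic and Fourier tools}

\begin{lemma}[Hoeffding and Bernstein, see~\cite{BLM}]
Let $X$ be a sum of independent real random variables $X_i$, and let $t>0$.
\begin{enumerate}
\item If each $X_i$ takes values in an interval of length $\ell_i$, then $\PP[X-\EE X\ge t]\le\exp(-2t^2/\sum_i\ell_i^2)$.
\item If $|X_i-\EE X_i|\le1$ for all $i$ and $\operatorname{Var}X\le\nu$, then $\PP[|X-\EE X|\ge t]\le2\exp(-t^2/(2\nu+2t/3))$.
\end{enumerate}
\end{lemma}

We use the following case of Talagrand's inequality~\cite[Theorem~7.7.1]{AS}.

\begin{lemma}[Talagrand's inequality]\label{lem:tal}
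Let $\mathcal D$ be a nonempty family of subsets of a finite set $P$ that is closed under taking subsets. Let $Z$ be the largest size of a member of $\mathcal D$ contained in a $p$-random subset of $P$. For every integer $b\ge1$ and every $u>0$,
\[
\PP[Z<b-u\sqrt b\,]\cdot\PP[Z\ge b]\le e^{-u^2/4}.
\]
\end{lemma}

\begin{lemma}\label{lem:hit}
For $m\ge1$ and $\delta\in(0,1]$, there is a subset of $\Gamma$ of size $O(\delta^{-1}m\log n)$ that meets $kT$ for every $T\subseteq\Gamma$ with $|T|\le m$ and $|kT|\ge\delta n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
There are at most $n^m$ such sets $T$, and $\ell$ independent uniform elements all miss a given $kT$ with probability at most $e^{-\delta\ell}$. Take the least integer $\ell>\delta^{-1}m\log n$.
\end{proof}

Convolutions, inner products, and norms of functions on $\Gamma$ are taken with respect to counting measure, and $\hat g(\chi)=\sum_xg(x)\chi(x)$ for a character $\chi$. For nonempty $D\subseteq\Gamma$, let $\mu_D=1_D/|D|$. Parseval's identity gives
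\begin{equation}\label{eq:parseval}
\|g*\mu_D\|_2\le\|\hat g\|_\infty\,|D|^{-1/2}.
\end{equation}

\subsection{Sumset inequalities}

The next three facts can be found in Ruzsa's survey~\cite{Ruzsa}.

\begin{lemma}\label{lem:sumset}
Let $B,X,Y,Z$ be finite nonempty subsets of an abelian group.
\begin{enumerate}
\item \textup{(Pl\"unnecke's inequality)} If $1\le i\le j$ and $|X+iB|\le\alpha|X|$, then some nonempty $X'\subseteq X$ satisfies $|X'+jB|\le\alpha^{j/i}|X'|$. In particular, $|jB|\le|iB|^{j/i}$.
\item \textup{(Ruzsa's sum triangle inequality)} $|Z||X+Y|\le|Z+X||Z+Y|$.
\item \textup{(Ruzsa's covering lemma)} There is $X'\subseteq X$ with $|X'|\le|X+B|/|B|$ and $X\subseteq X'+B-B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:V}
Let $Q$ be a finite abelian group and let $1\le v\le|Q|$. There is $V\subseteq Q$ such that $v\le|V|\le2v$ and $|jV|\le j|V|$ for all $j\ge1$.
\end{lemma}

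\begin{proof}[Proof of Lemma~\ref{lem:V}]
We may assume $v>1$. Let $H$ be a largest subgroup of order less than $v$, let $g\notin H$, and let $\ell=\lceil v/|H|\rceil$. Since $H$ and $g$ generate a subgroup of order at least $v$, the set $V=H+\{0,g,\dots,(\ell-1)g\}$ has size $\ell|H|\in[v,2v]$. The set $jV$ is a union of at most $j\ell$ cosets of $H$.
\end{proof}

\subsection{Comparison with earlier approaches}

The lower bounds in~\cite{A07,CL} start with a random set and delete the elements that take part in a sum lying in $F$. We keep the deletion step but start with a partly structured set. For Theorem~\ref{thm:main}, it is the union of a small random set and a much larger set of small doubling, as in Ruzsa's examples for Pl\"unnecke-type inequalities~\cite{Ruzsa}. Using the large set twice in a sum creates few new sums, so it can absorb many deletions. For Theorem~\ref{thm:large}, we start with a random image of $\{0,1\}^d$ and remove each unwanted sum by a half-space. This relies on the familiar fact that exponentially many random points of a cube can lie in convex position (compare~\cite{DFM}).

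The upper bounds in~\cite{AP,CL} use a random set to hit every $2A$ or $kA$ with $A$ large. This hitting set need not be random. In Section~\ref{subsec:hitting} we build a nearly optimal one from ideas in randomness extraction: the leftover hash lemma~\cite{ILL}, the reuse of one seed for all blocks of a source~\cite{CG,Z}, and the passage from extractors to graphs without large holes, due to Wigderson and Zuckerman~\cite{WZ}. It then remains to find a small $T\subseteq A$ with $kT$ large, which is a problem in the spirit of~\cite{BLT,FLPZ}.

For Theorem~\ref{thm:ind}, we follow Alon and Pham in taking a union bound over approximate descriptions of a convolution. They sample characters to obtain a pointwise approximation. We sample elements, as in~\cite{CS}, and ask only for an approximation in $\ell_2$, which is much cheaper. The third summand and Talagrand's inequality make this weaker approximation sufficient.

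\section{Writing large sets as $k$-fold sumsets}\label{sec:lb}

\subsection{Proof of the lower bound of Theorem~\ref{thm:main}}

Every element outside $F$ must keep a representation after the deletions. The following lemma reduces this to a first moment estimate.

\begin{lemma}\label{lem:amp}
Let $\xi,\xi_1,\dots,\xi_L$ be independent uniform elements of a finite set $\Omega$. Suppose that some elements of $\Omega$ are called \emph{active}, some subsets of $\Omega$ are called \emph{tame}, and a relation ``$\Xi$ \emph{blocks} $\omega$'' is given for $\Xi\subseteq\Omega$ and $\omega\in\Omega$, such that
\begin{enumerate}[(a)]
\item $\PP[\xi\text{ is active}]\ge1/2$;
\item every subset of a tame set is tame;
\item $\Xi$ blocks $\omega$ if and only if some subset of $\Xi$ of size at most $k$ does;
\item $\PP[\Xi\text{ blocks }\xi]\le1/(16(k+1))$ for every tame $\Xi$.
\end{enumerate}
Then the probability that $\{\xi_1,\dots,\xi_L\}$ is tame and every active $\xi_i$ is blocked by $\{\xi_j:j\ne i\}$ is at most $2e^{-L/(8k+8)}$.
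\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
By Hoeffding's inequality, fewer than $L/4$ of the $\xi_i$ are active with probability at most $e^{-L/8}$. Let $\mathcal E$ be the event that $\{\xi_1,\dots,\xi_L\}$ is tame and at least $L/4$ of the $\xi_i$ are blocked by the others. For an ordering $\pi$ of $[L]$, let $Y_\pi$ count the indices $i$ such that the set of predecessors of $\xi_i$ is tame and blocks $\xi_i$. Revealing the $\xi_i$ in the order $\pi$ and using (d), we get
\[
\EE\, e^{Y_\pi}\le\Big(1+\frac{e-1}{16(k+1)}\Big)^L\le e^{L/(8k+8)}.
\]
Suppose that $\mathcal E$ holds. By (b) and (c), each blocked index is counted whenever it comes after a certain set of at most $k$ other indices. Hence the average of $Y_\pi$ over $\pi$ is at least $L/(4k+4)$, and the average of $e^{Y_\pi}$ is at least $e^{L/(4k+4)}$. Markov's inequality gives $\PP[\mathcal E]\le e^{-L/(8k+8)}$.
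\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
Let $v=n^{\min\{1/2,\,2/(k+1)\}}$ and let $F\subseteq\Gamma$ satisfy $|F|\le cv/(\log n)^{k-1}$, where $c=c(k)>0$ is small. Implied constants below do not depend on $c$. Take $V\subseteq\Gamma$ from Lemma~\ref{lem:V}, and put
\[
N=\big\lceil(n/|V|)^{1/(k-1)}\big\rceil,\qquad L=\lceil16(k+1)\log n\rceil,\qquad b=(L+1)(k-1)N.
\]
Then $1\le N^{k-1}|V|/n\le2$, and $|V|=O(N^2)$.

Let $U=u+V$, where $u\in\Gamma$ will be chosen later, and let $J=\{0,\dots,k-1\}\setminus\{1\}$. For nonempty $B\subseteq\Gamma$, define
\[
A_1(B)=U\setminus\big(F-(k-1)B\big),\qquad A_2(B)=B\setminus\bigcup_{j\in J}\big(F-jU-(k-1-j)B\big),
\]
and let $A(B)=A_1(B)\cup A_2(B)$. If $kU\cap F=\emptyset$, then $kA(B)\cap F=\emptyset$. Indeed, a sum of $j$ terms from $A_1(B)$ and $k-j$ terms from $A_2(B)$ avoids $F$ by assumption if $j=k$, by the definition of $A_1(B)$ if $j=1$, and by that of $A_2(B)$ otherwise.

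A \emph{witness} for $x\in\Gamma$ is a tuple $(z_1,\dots,z_{k-1})\in\Gamma^{k-1}$ such that $z_0=x-z_1-\dots-z_{k-1}$ lies in $U$. It \emph{fails against} $B$ if, with $B^+=B\cup\{z_1,\dots,z_{k-1}\}$, we have $z_0\notin A_1(B^+)$ or $z_i\notin A_2(B^+)$ for some $i\ge1$. A witness fails against $B$ if and only if it fails against a subset of $B$ of size at most $k-1$. Define
\[
\rho(B)=\max_{x\notin F}\PP[\text{a uniformly random witness for $x$ fails against $B$}].
\]
This is a nondecreasing function of $B$.

\begin{claim}\label{clm:risk}
If $u,g_1,\dots,g_b$ are independent uniform elements of $\Gamma$, then $\EE\rho(\{g_1,\dots,g_b\})=O(c)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:risk}]
A failing witness satisfies a relation of one of the forms
\begin{align}
z_0+w_1+\dots+w_{k-1}&\in F,\label{eq:rel1}\\
ju+z_i+w_1+\dots+w_{k-1-j}&\in F-jV\qquad(i\ge1,\ j\in J),\label{eq:rel2}
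\end{align}
where each $w_\ell$ is one of the symbols $z_1,\dots,z_{k-1},g_1,\dots,g_b$. Call a relation \emph{complete} if all the symbols $z_1,\dots,z_{k-1}$ occur in it.

In a uniformly random witness, $z_0$ and any $k-2$ of $z_1,\dots,z_{k-1}$ are independent, with $z_0$ uniform in $U$ and the others uniform in $\Gamma$. So, given $u,g_1,\dots,g_b$, the probability of an incomplete relation does not depend on $x$, and we may compute it as if all of $z_0,\dots,z_{k-1}$ were independent. Now average also over $u,g_1,\dots,g_b$. Translating all these variables by the same $h\in\Gamma$ preserves their joint distribution and adds $kh$ to the left side of the relation. As $\gcd(n,k)=1$, the left side is uniform in $\Gamma$. Therefore the incomplete relations contribute
\[
O\Big(\frac{|F|}{n}\Big(b^{k-1}+\sum_{j=2}^{k-1}|V|b^{k-1-j}\Big)\Big)=O\Big(\frac{|F|b^{k-1}}{n}\Big)=O\Big(\frac{|F|(\log n)^{k-1}}{|V|}\Big)=O(c).
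\]

A complete relation~\eqref{eq:rel1} says that $x\in F$, which is false. A complete relation~\eqref{eq:rel2} has $j=0$ and says that $x-z_0+w\in F$ for a single symbol $w$. If $w=z_i$, it has probability at most $|F|/|V|$: for $k\ge3$ the element $z_i$ is uniform and independent of $z_0$, and for $k=2$ the left side is $2(x-z_0)$ with $n$ odd. Finally, for every $x$, the probability that $x-z_0+g_\ell\in F$ for some $\ell$ is at most $|F|D/|V|$, where $D=\max_hD_h$ and $D_h=|\{\ell:g_\ell\in h+V\}|$. By Jensen's inequality,
\[
\EE D\le\log\sum_{h\in\Gamma}\EE\, e^{D_h}\le\log n+(e-1)\frac{b|V|}{n}=O(\log n).
\]
Thus the complete relations also contribute $O(c)$.
\end{proof}

Since $ku$ is uniform, $\PP[kU\cap F\ne\emptyset]\le k|V||F|/n=O(c)$. If $c$ is small enough, we can therefore fix $u$ such that $kU\cap F=\emptyset$ and $\EE\rho(\{g_1,\dots,g_b\})\le1/(64(k+1))$.

We apply Lemma~\ref{lem:amp} to the set $\Omega$ of $(k-1)\times N$ arrays with entries in $\Gamma$. For $\Xi\subseteq\Omega$, let $B(\Xi)$ be the set of all entries of arrays in $\Xi$. Call $\Xi$ tame if
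\[
\EE_\xi\,\rho\big(B(\Xi\cup\{\xi\})\big)\le\frac1{32(k+1)}.
\]
Condition (b) holds, and by Markov's inequality $\{\xi_1,\dots,\xi_L\}$ is tame with probability at least $1/2$.

Fix $x\notin F$. A \emph{transversal} of an array consists of one entry from each row. Call $\omega$ active if one of its transversals is a witness for $x$. Say that $\Xi$ blocks $\omega$ if one of these witnesses fails against $B(\Xi\cup\{\omega\})$. Then (c) holds. The sums of the $N^{k-1}$ transversals of $\xi$ are uniform and pairwise independent. So the number $W$ of witnesses among them satisfies $1\le\EE W\le2$ and $\EE W^2\le\EE W+(\EE W)^2$, and $\PP[W>0]\ge(\EE W)^2/\EE W^2$ gives (a). Conditioned on being a witness, a given transversal is a uniformly random witness, independent of the other entries of $\xi$. If $\Xi$ is tame, the monotonicity of $\rho$ shows that this witness fails with probability at most $1/(32(k+1))$. Since $\EE W\le2$, this gives (d).

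The bound in Lemma~\ref{lem:amp} is at most $2n^{-2}$, and tameness does not depend on $x$. Hence, with positive probability, every $x\notin F$ has a witness with entries in $B=B(\{\xi_1,\dots,\xi_L\})$ that does not fail against $B$. In that case $kA(B)=\Gamma\setminus F$.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:large}}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:large}]
Let $\delta=1/20$ and $\eps=\delta^2/16$, and assume $k\ge4/\eps^2$. Put
\[
r=k-1,\qquad d=\lceil\log n/\log k\rceil,\qquad L=2d^4,
\]
so that $n\le k^d<kn$. It suffices to write $\Gamma\setminus F$ as a $k$-fold sumset whenever $|F|\le e^{\eps^2d/2}$.

Let $\Phi:\ZZ^d\times\ZZ^L\to\Gamma$ be the homomorphism that sends the standard basis vectors to independent uniform elements. By the hypothesis on $\Gamma$, multiplication by any of $1,\dots,2k$ has a kernel of size at most $2k$. Hence
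\begin{equation}\label{eq:hash}
\PP[\Phi(\mathbf v)=g]\le2k/n\quad\text{for all $g\in\Gamma$ and all $\mathbf v\ne0$ with entries in $[-2k,2k]$.}
\end{equation}
Our set $A$ will be the image of a subset of
\[
G=\big(\{0,1\}^d\times\{0\}\big)\cup\{(0,e_1),\dots,(0,e_L)\}.
\]
The set $kG$ consists of the points $(z,\sigma)$ such that $\sigma\ge0$, the \emph{level} $j=k-\|\sigma\|_1$ is nonnegative, and $z\in\{0,\dots,j\}^d$. There are $d^{O(1)}$ possibilities for $\sigma$. For a point of level $j\ge1$, write $\bar z=z/j-\frac12\one$, where $\one=(1,\dots,1)$. Call a point of $kG$ \emph{forbidden} if $\Phi$ maps it into $F$. Call $(v,\sigma)\in kG-kG$ \emph{short} if $\|v\|_2\le\delta k\sqrt d$. Finally, for $\ell\in[d]$ and $t\in\{0,r\}$, let
\[
Y_{\ell,t}=\big\{y\in\{0,\dots,r\}^d:\ y_\ell=t,\ \|\bar y\|_2^2\le(\tfrac1{12}+\eps)d\big\},\qquad\text{where }\bar y=y/r-\tfrac12\one .
\]

\begin{claim}\label{clm:Phi}
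With high probability, the following statements hold.
\begin{enumerate}
\item There are at most $e^{\eps^2d}$ forbidden points.
\item Every forbidden point $(z,\sigma)$ has level at least $(1-\delta/4)k$ and satisfies $\|\bar z\|_2^2\ge(\frac1{12}-\eps)d$.
\item For every $x\in\Gamma$, at most one short vector $\mathbf v$ satisfies $x+\Phi(\mathbf v)\in F$.
\item For all $x\in\Gamma$, $\ell\in[d]$, and $t\in\{0,r\}$, there are at least two indices $i\in[L]$ such that $x=\Phi(y,e_i)$ for some $y\in Y_{\ell,t}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:Phi}]
By~\eqref{eq:hash}, the expected number of nonzero forbidden points is at most $d^{O(1)}(1+1/k)^d|F|\le d^{O(1)}e^{3\eps^2d/4}$. This gives (1).

If $z$ is uniform in $\{0,\dots,j\}^d$ with $j\ge1$, then the variables $\bar z_\ell^2\in[0,1/4]$ are independent with mean $\frac1{12}+\frac1{6j}$. By Hoeffding's inequality, the number of points of $kG$ that violate one of the two conditions in (2) is at most
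\[
d^{O(1)}\Big(\big((1-\delta/4)k+1\big)^d+(k+1)^de^{-32\eps^2d}\Big)\le d^{O(1)}k^de^{-\eps^2d}.
\]
The zero vector is not among them, so (2) follows from~\eqref{eq:hash}.

A ball of radius $R\sqrt d$ in $\mathbb R^d$ has volume at most $(\sqrt{2\pi e}R)^d$. So the number of $v\in\ZZ^d$ with $\|v\|_2\le2\delta k\sqrt d$ is at most $(\sqrt{2\pi e}(2\delta k+\frac12))^d\le(k/2)^d$. By~\eqref{eq:hash}, the probability that $\Phi$ maps some nonzero difference of two short vectors into $F-F$ is at most $d^{O(1)}2^{-d}|F|^2=o(1)$. This gives (3).

Let $Y=Y_{\ell,t}$. Hoeffding's inequality gives $|Y|\ge k^{d-1}/2\ge n/(2k)$. The expected number of pairs $(y,y')\in Y^2$ with $\Phi(y,0)=\Phi(y',0)$ is thus at most $|Y|+2k|Y|^2/n\le4k|Y|^2/n$. By the Markov and Cauchy--Schwarz inequalities, with probability at least $1-2/d$ we have $|\Phi(Y\times\{0\})|\ge n/(4kd^2)$ for all $2d$ choices of $Y$. Fix such an outcome and reveal the elements $\Phi(0,e_i)$. For given $x,\ell,t$, each half of $[L]$ contains no suitable index with probability at most $e^{-d^2/(4k)}$. As $n\le k^d$, a union bound proves (4).
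\end{proof}

Fix $\Phi$ as in the claim. Obtain $G'$ from $G$ by deleting every $(a,0)$ such that
\begin{equation}\label{eq:cut}
\langle a-\tfrac12\one,\bar z\rangle\ge\|\bar z\|_2^2
\end{equation}
for some forbidden point $(z,\sigma)$, and let $A=\Phi(G')$. If a forbidden point $(z,\sigma)$ of level $j$ is written as a sum of $k$ elements of $G$, then exactly $j\ge1$ summands have the form $(a,0)$, and the average of $a-\frac12\one$ over them is $\bar z$. One of them satisfies~\eqref{eq:cut}. Hence $kA\cap F=\emptyset$.

Now let $x\notin F$. We first lift $x$ to a point that is far from all forbidden points.

\begin{claim}\label{clm:lift}
There are $i\in[L]$ and $y\in\bigcup_{\ell,t}Y_{\ell,t}$ such that $\Phi(y,e_i)=x$ and $\|z-y\|_2>\delta k\sqrt d$ for every forbidden point $(z,\sigma)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:lift}]
If no short vector $\mathbf v$ satisfies $x+\Phi(\mathbf v)\in F$, then any lift given by (4) works. Otherwise, by (3) there is exactly one such vector $(v,\tau)$, and it is nonzero because $x\notin F$. It suffices to choose the lift so that $(y+v,e_i+\tau)\notin kG$. If $\tau$ has a negative entry, then $e_i+\tau\ge0$ for at most one $i$, and (4) lets us choose another. If $\tau\ge0$, then membership in $kG$ requires $0\le y_\ell+v_\ell\le r-\|\tau\|_1$ for all $\ell$. If some $v_\ell$ is negative, we choose $y\in Y_{\ell,0}$. Otherwise $v_\ell+\|\tau\|_1>0$ for some $\ell$, and we choose $y\in Y_{\ell,r}$.
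\end{proof}

Let $(z,\sigma)$ be a forbidden point of level $j$. Since $|r-j|\le\delta r/2$ and $\|z\|_2\le j\sqrt d$, we have
\[
\|\bar z-\bar y\|_2\ge\frac{\|z-y\|_2}{r}-\frac{|r-j|}{jr}\|z\|_2\ge\frac{\delta\sqrt d}{2},
\]
and therefore
\[
\|\bar z\|_2^2-\langle\bar y,\bar z\rangle=\tfrac12\big(\|\bar z\|_2^2-\|\bar y\|_2^2+\|\bar z-\bar y\|_2^2\big)\ge\tfrac12\big(-2\eps+\delta^2/4\big)d=\eps d.
\]
Write $y=a_1+\dots+a_r$ with $a_h\in\{0,1\}^d$ by choosing, independently for each coordinate $\ell$, a uniformly random set of $y_\ell$ summands to receive a $1$. Each $a_h$ has independent coordinates, and $\EE[a_h-\frac12\one]=\bar y$. By Hoeffding's inequality, $a_h$ satisfies~\eqref{eq:cut} for a given forbidden point with probability at most $e^{-8\eps^2d}$. Since $re^{\eps^2d}e^{-8\eps^2d}<1$, there is a choice in which every $(a_h,0)$ lies in $G'$. Then $(y,e_i)\in kG'$, so $x\in kA$. This proves that $kA=\Gamma\setminus F$.
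\end{proof}

\section{Efficient hitting sets for $k$-fold sumsets}\label{sec:ub}

\subsection{Hitting all large sumsets}\label{subsec:hitting}

In this subsection, we construct Cayley sum graphs whose independence number is nearly as small as their degree allows.

\begin{proposition}\label{prop:hitting}
For every real $s\in[1,n]$, there is $S\subseteq\Gamma$ with
\[
|S|\le\frac ns\exp\Big(O\big(\sqrt{\log n\log\log n}\big)\Big)
\]
that meets $2B+g$ for every $g\in\Gamma$ and every $B\subseteq\Gamma$ with $|B|\ge s$.
\end{proposition}

Call a finite abelian group $G$ \emph{$(t,q)$-layered} if it has a chain of subgroups $G=G_0>G_1>\dots>G_t=\{0\}$ in which each $Q_i=G_{i-1}/G_i$ is isomorphic to the additive group of a field of order $q_i\le q$. We treat such groups first.

\begin{lemma}\label{lem:layer}
Let $G$ be $(t,q)$-layered with $t\ge1$, let $\lambda=1+\log_2|G|$, and let $s\ge1$. There is $S\subseteq G$ with $|S|\le q(64\lambda^4)^t|G|/s$ that meets $2B+g$ for every $g\in G$ and every $B\subseteq G$ with $|B|\ge s$.
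\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
A \emph{profile} is a tuple $\mathbf s=(s_1,\dots,s_t)$ of powers of two with $1\le s_i\le q_i$. There are at most $\lambda^t$ profiles. A nonempty set $B$ is \emph{$\mathbf s$-regular} if, for each $i$, every coset of $G_{i-1}$ that meets $B$ contains exactly $s_i$ cosets of $G_i$ that meet $B$. In this case $|B|=s_1\cdots s_t$.

Every nonempty $B$ has a regular subset of size at least $|B|/(2\lambda)^t$, by a standard pigeonholing. For $i=t,\dots,1$, classify the occupied cosets of $G_{i-1}$ by the largest power of two $s_i$ not exceeding the number of occupied cosets of $G_i$ inside them. Keep the class with the most points, and in each of its cosets keep exactly $s_i$ occupied cosets of $G_i$. At this stage all occupied cosets of $G_i$ contain equally many points, so the step loses a factor of at most $2\lambda$.

Fix a profile $\mathbf s$ and identify each $Q_i$ with a field. Let $W_i\subseteq Q_i$ be given by Lemma~\ref{lem:V} with $v=\min\{q_i,4t^2q_i/s_i\}$, so that $|2W_i|\le16t^2q_i/s_i$. Suppose that $D$ is a set of size $s_i$ in one coset of $Q_i$ in $G/G_i$, and that $y\in Q_i\setminus\{0\}$. Let $c\in D$ and $w\in W_i$ be independent and uniform, and let $\tau(D,y)$ be the total variation distance between $c+yw$ and a uniform element of that coset.

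\begin{claim}\label{clm:lhl}
If $y$ is uniform in $Q_i\setminus\{0\}$, then $\EE_y\tau(D,y)\le1/(4t)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:lhl}]
If $W_i=Q_i$, the distance is zero. Otherwise $|W_i|\ge4t^2q_i/s_i$. For an independent copy $(c',w')$ of $(c,w)$, we have
\[
\PP[c+yw=c'+yw']\le\frac1{s_i|W_i|}+\frac{1-1/|W_i|}{q_i-1}\le\frac1{s_i|W_i|}+\frac1{q_i}.
\]
So the expected squared $\ell_2$ distance from the uniform distribution is at most $1/(s_i|W_i|)$. By the Cauchy--Schwarz inequality, $\EE_y\tau(D,y)\le\frac12(q_i/(s_i|W_i|))^{1/2}\le1/(4t)$.
\end{proof}

We use one seed for all layers. Order each $Q_i\setminus\{0\}$, choose $\theta\in(0,1]$ uniformly, and let $y_i$ be the element in position $\lceil\theta(q_i-1)\rceil$. Each $y_i$ is uniform, yet $\mathbf y=(y_1,\dots,y_t)$ takes at most $tq$ values. For each value, let $S_i\subseteq G_{i-1}$ consist of one representative for each element of $(-y_i)\cdot(2W_i)$, and let $S(\mathbf s,\mathbf y)=S_1+\dots+S_t$. Let $S$ be the union of these sets over all values of $\mathbf y$ and all profiles with $s_1\cdots s_t\ge s/(2\lambda)^t$. As $t\le\min\{\lambda,2^t\}$,
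\[
|S|\le\lambda^t\cdot tq\cdot(16t^2)^t\cdot\frac{(2\lambda)^t|G|}{s}\le\frac{q(64\lambda^4)^t|G|}{s}.
\]

It remains to show that $S$ meets $B+B'$, where $B$ is $\mathbf s$-regular for one of these profiles and $B'=B+g$. Note that $B'$ is also $\mathbf s$-regular. For $b\in B$, let $D_i(b)$ be the image of $B\cap(b+G_{i-1})$ in $G/G_i$, and define $D_i'(b')$ in the same way for $b'\in B'$. By Claim~\ref{clm:lhl}, some value of $\mathbf y$ satisfies
\begin{equation}\label{eq:seed}
\sum_{i=1}^t\Big(\EE_{b\in B}\,\tau(D_i(b),y_i)+\EE_{b'\in B'}\,\tau(D_i'(b'),y_i)\Big)\le\frac12 .
\end{equation}
Fix this value. We generate $b\in B$ and $b'\in B'$ by choosing their images $c\in D_i(b)$ and $c'\in D_i'(b')$ in $G/G_i$ for $i=1,\dots,t$ in turn. The sets $D_i(b)$ and $D'_i(b')$ are determined by the earlier steps. Given those steps, each of $c$ and $c'$ will be uniform in its set, so by regularity each of $b$ and $b'$ will be uniform. We try to maintain elements $x_j\in S_j$ with
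\[
b+b'\in x_1+\dots+x_i+G_i .
\]
This is automatic for $i=0$. Suppose that it holds for $i-1$, and let $x$ be the image of $x_1+\dots+x_{i-1}$ in $G/G_i$. Let $(c,w)$ be uniform in $D_i(b)\times W_i$ and let $(c',w')$ be uniform in $D'_i(b')\times W_i$. Then $c+y_iw$ and $x-c'-y_iw'$ take values in the same coset of $Q_i$. We can couple the two pairs so that these values differ with probability at most $\tau(D_i(b),y_i)+\tau(D_i'(b'),y_i)$. If they agree, then $c+c'-x=-y_i(w+w')$, so a suitable $x_i\in S_i$ exists. If they differ, we declare failure and make all later choices independently. By~\eqref{eq:seed}, the probability of failure is at most $1/2$. In the absence of failure, $b+b'\in S(\mathbf s,\mathbf y)$.
\end{proof}

An arbitrary group can be modelled by a layered one at the price of a few carries.

\begin{lemma}\label{lem:model}
Let $R=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $M=2^R$. There are a $(t,M^2)$-layered group $G$ with $t\le3(\log_2n)/R+1$ and $|G|\le2Mn$, and an injection $\psi:\Gamma\to G$, such that the value of $\psi(a)+\psi(b)+\psi(c)$ leaves at most $3^{R+t}$ possibilities for $a+b+c$.
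\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Write $\Gamma=\ZZ_{d_1}\oplus\ZZ_{d_2}\oplus\cdots$ with $d_{i+1}\mid d_i$, allowing trivial factors. Let $\Gamma'$ be the sum of the first $R$ factors and $\Gamma''$ the sum of the others. The exponent of $\Gamma''$ is $d_{R+1}\le n^{1/R}\le M$. It is a product of primes $p_1,\dots,p_\ell\le M$, where $\ell\le(\log_2n)/R$. The successive quotients of the chain of subgroups $(p_1\cdots p_i)\cdot\Gamma''$, $0\le i\le\ell$, are vector spaces over the fields $\FF_{p_i}$. Refine this chain so that all quotients have order at most $M^2$ and all but at most $\ell$ have order at least $M$. The refined chain has length at most $2(\log_2n)/R$.

Encode $a=(a_1,\dots,a_R)\in\Gamma'$, with $0\le a_i<d_i$, by the integer $\iota(a)=\sum_ia_id_1\cdots d_{i-1}<|\Gamma'|$. Choose a prime $q\in[M,2M]$, let $m=\lceil\log|\Gamma'|/\log q\rceil$, and view the $m$ base-$q$ digits of $\iota(a)$ as a vector in $\FF_q^m$. Together with the identity on $\Gamma''$, this gives an injection $\psi$ into $G=\FF_q^m\oplus\Gamma''$, which has the required order and layers. The sum of three digit vectors in $\FF_q^m$ leaves at most $3^m$ possibilities for their sum in $\ZZ^m$, and hence for the integer $\iota(a)+\iota(b)+\iota(c)$. This integer leaves at most $3^R$ possibilities for $(a_i+b_i+c_i)_{i\le R}\in\ZZ^R$, because the $i$th entry lies in $[0,3d_i)$ and is determined modulo $d_i$ by the earlier entries.
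\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hitting}]
Take $G$ and $\psi$ from Lemma~\ref{lem:model} and $S_G\subseteq G$ from Lemma~\ref{lem:layer}. Let
\[
S=\{a+b+c:\psi(a)+\psi(b)+\psi(c)\in S_G\}.
\]
If $|B|\ge s$, then $S_G$ meets $2\psi(B)+\psi(g)$, so $S$ meets $2B+g$. Moreover,
\[
|S|\le3^{R+t}|S_G|\le\frac ns\exp\big(O(R+t\log\log n)\big),
\]
and both $R$ and $t\log\log n$ are $O(\sqrt{\log n\log\log n})$.
\end{proof}

\subsection{Proof of the upper bound of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Let $h=\lfloor k/2\rfloor$, $m=\lceil n^{\beta_k}\rceil$, and $s=n/(8m)$. Take $S$ from Proposition~\ref{prop:hitting} and $S'$ from Lemma~\ref{lem:hit} with $\delta=1/4$. The set $F=S\cup S'$ satisfies the claimed size bound, and in particular $|F|\le n/2$. Suppose that $kA=\Gamma\setminus F$. Since $kA$ contains a translate of $2(hA)$ and avoids $S$, we have $|hA|<s$. We will find $T\subseteq A$ with $|T|\le m$ and $|kT|\ge n/4$, which contradicts $kA\cap S'=\emptyset$.

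If $k\le3$, then $h=1$ and $s\le m$, so $T=A$ works. Let $k\ge4$ and $\gamma=(k-1)/(h-1)>2$, and note that $\beta_k=(\gamma-1)/(2\gamma-1)$. We iterate Pl\"unnecke's inequality, as in its version for large subsets~\cite{Ruzsa}. Start with $T=A$. As $|T+(h-1)A|<s$, Lemma~\ref{lem:sumset}(1) gives a nonempty $X\subseteq T$ with
\[
|X+(k-1)A|\le(s/|T|)^\gamma|X|.
\]
As long as $|T|>m$, remove such a set $X$ from $T$, and charge $(s/|T|)^\gamma$ to each of its elements. Number the elements of $A$ downwards from $|A|$ in order of removal. When the element numbered $i$ is removed, we have $|T|\ge\max\{i,m\}$. Every element of $kA$ that is not in the final $kT$ lies in one of the sets $X+(k-1)A$. Thus
\[
|kA\setminus kT|\le\sum_{i\ge1}\Big(\frac{s}{\max\{i,m\}}\Big)^\gamma\le2m\Big(\frac sm\Big)^\gamma=\frac{2n^\gamma}{8^\gamma m^{2\gamma-1}}\le\frac n{32}.
\]
Hence $|kT|\ge n/4$, as required.
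\end{proof}

\subsection{Proof of the upper bound of Theorem~\ref{thm:large}}

For large $k$, a suitable subset $T$ exists without any assumption on $A$. The proof iterates a covering property of sumsets, an idea of Ruzsa (see~\cite{GR}).

\begin{lemma}\label{lem:small}
There are absolute constants $C',k_0$ such that the following holds for $k\ge k_0$ and $\eps=C'\log\log k/\log k$. Every nonempty $A\subseteq\Gamma$ has a subset $T$ with $|T|\le n^\eps$ and $|kT|\ge n^{-\eps}|kA|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $M=\lceil\log k\rceil$ and $K=n^{2\log(2M)/\log k}$. There are more than $\log k/(2\log(2M))$ powers $j$ of $2M$ with $1\le j\le\sqrt k$, and the product of the ratios $|2MjA|/|jA|$ over them is at most $n$. So for one such $j$, the set $B=jA$ satisfies
\[
|iB|\le K|B|\qquad\text{for all }i\le2M.
\]

By averaging, there is $z\in2B$ such that $D=B\cap(z-B)$ has size at least $|B|/K$. Since $D=z-D$, we have $D-D\subseteq2B-z$. Lemma~\ref{lem:sumset}(3) gives $X\subseteq MB$ with $|X|\le|MB+D|/|D|\le K^2$ and $MB\subseteq X+2B-z$. Adding $(M-2)B$ repeatedly, we obtain
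\[
\big(L(M-2)+2\big)B\subseteq LX+2B-Lz\qquad\text{for all }L\ge1.
\]
Take $L=\lfloor k/(Mj)\rfloor-1$ and $k'=(L(M-2)+2)j$. For large $k$, we have $k\ge k'\ge k-2k/M-2M\sqrt k\ge(1-3/M)k$. By Lemma~\ref{lem:sumset}(1),
\begin{equation}\label{eq:coarse}
|LX+2B|\ge|k'A|\ge|kA|^{k'/k}\ge n^{-3/M}|kA|.
\end{equation}

Next we replace $2B$ by a sum of small sets. Let $u=\lceil2n^{1/M}\rceil$ and start with $Z=\{0\}$. Suppose that $u|Z|\le|B|/2$. For every set $E$ of size at most $|B|/2$, the average of $|(Z+b)\cap E|$ over $b\in B$ is at most $|Z|/2$. So we can greedily choose $X'\subseteq B$ with $|X'|\le u$ and $|Z+X'|\ge u|Z|/2\ge n^{1/M}|Z|$. Replace $Z$ by $Z+X'$ and repeat. The process stops after $r\le M$ steps with $Z=X_1+\dots+X_r\subseteq rB$ and $|Z|>|B|/(2u)$. By Lemma~\ref{lem:sumset}(2) and~\eqref{eq:coarse},
\[
|LX+Z|\ge\frac{|Z|}{|Z+2B|}\,|LX+2B|\ge\frac{|kA|}{2uKn^{3/M}}.
\]

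Write each element of $X$ as a sum of $Mj$ elements of $A$, and each element of $X_1,\dots,X_r$ as a sum of $j$ elements of $A$. Let $T$ be the set of elements used. Then $|T|\le k(K^2+Mu)$ and $LX+Z\subseteq(LM+r)jT$. As $(LM+r)j\le k$, we get $|kT|\ge|LX+Z|$. The lemma follows from the choice of $K$, $M$, and $u$.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:large}]
Take $\eps$ from Lemma~\ref{lem:small}, and take $F$ from Lemma~\ref{lem:hit} with $m=n^\eps$ and $\delta=n^{-\eps}/2$. For large $k$, we have $|F|\le n^{3\eps}\le n/2$. If $kA=\Gamma\setminus F$, then Lemma~\ref{lem:small} gives $T\subseteq A$ such that $kT$ meets $F$, a contradiction. Hence $f_k(\Gamma)<n^{3\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ind}}\label{subsec:random}

Let $S$ be a $p$-random subset of $\Gamma$. For a fixed set $P$, the Fourier transform of $S\cap P$ is usually close to its mean, but the failure probability is too large for our union bound. It becomes exponentially small once we may discard part of $S\cap P$.

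\begin{lemma}\label{lem:flat}
Let $P\subseteq\Gamma$ and let $s$ be an integer such that $p|P|\ge(\log n)^2$ and $ps\ge(\log n)^2$. With probability at least $1-2e^{-p|P|/64}$, there is $R\subseteq S\cap P$ such that $|R|\ge p|P|/2$ and
\begin{equation}\label{eq:flat}
\|1_R*\mu_D\|_2\le2p\sqrt{|P|}\qquad\text{for every $D\subseteq\Gamma$ of size $s$.}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $\nu=p|P|$ and $g=1_{S\cap P}-p1_P$. Apply Bernstein's inequality to the real and imaginary parts of each $\hat g(\chi)$. With probability at least $1/2$, we get $\|\hat g\|_\infty\le5\sqrt{\nu\log n}$. In that case the trivial character gives $|S\cap P|\ge3\nu/4$, and~\eqref{eq:parseval} gives
\[
\|1_{S\cap P}*\mu_D\|_2\le p\sqrt{|P|}+5\sqrt{\frac{\nu\log n}{s}}\le2p\sqrt{|P|}
\]
for every $D$ of size $s$. The family of sets $R\subseteq P$ satisfying~\eqref{eq:flat} is closed under taking subsets. Let $Z$ be the largest size of a member contained in $S$, and let $b=\lceil3\nu/4\rceil\le\nu$. We have shown that $\PP[Z\ge b]\ge1/2$. Lemma~\ref{lem:tal} with $u=\sqrt\nu/4$ yields $\PP[Z<\nu/2]\le2e^{-\nu/64}$.
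\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $s=\lceil Cp^{-1}(\log n)^4\rceil$ for a large absolute constant $C$. We may assume that $s\le n$. It suffices to show that, with high probability, $S$ meets $A_1+A_2+A_3$ for all sets $A_1,A_2,A_3$ of size $s$. Indeed, for $k>3$ we can fix one element from each further set and translate $A_3$ by their sum.

Given such a triple, let $f=\mu_{A_1}*\mu_{A_2}*\mu_{A_3}$, and let $H=\sum_{i=1}^n1/i\le2\log n$. The values of $f$ sum to $1$, so there is $N\in[n]$ such that the $N$th largest value is at least $1/(HN)$. Since $f\le1/s$, we have $N\ge s/H$. Put
\[
\eta=\frac1{20H}\sqrt{\frac sN}\le1,\qquad t=\lceil32\eta^{-2}\log n\rceil=O\Big(\frac{N(\log n)^3}{s}\Big).
\]
By Hoeffding's inequality, for each $i\in[3]$ there is a tuple $\mathbf a_i\in A_i^t$ such that the average of every character $\chi$ over $\mathbf a_i$ is within $\eta/2$ of $\hat\mu_{A_i}(\chi)$. Fix these choices, and call $(N,\mathbf a_1,\mathbf a_2,\mathbf a_3)$ the \emph{type} of the triple. If $C$ is large, the number of types with a given $N$ is at most $n^{3t}\le e^{pN/128}$.

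For each type that occurs, fix one triple $(A_1',A_2',A_3')$ of that type, and a set $P$ of size $N$ on which $f'=\mu_{A_1'}*\mu_{A_2'}*\mu_{A_3'}$ is at least $1/(HN)$. These choices do not depend on $S$. Since $pN\ge(\log n)^3$, the conclusion of Lemma~\ref{lem:flat} holds for all these sets $P$ except with probability at most
\[
\sum_{s/H\le N\le n}e^{pN/128}\cdot2e^{-pN/64}=o(1).
\]

Assume that it does. Consider any triple $(A_1,A_2,A_3)$, and take the function $f'$ and the set $R\subseteq S\cap P$ that belong to its type. Then $\langle1_R,f'\rangle\ge p/(2H)$. By telescoping, $f-f'$ is a sum of three terms $g*\mu_D*\mu_E$, where $g=\mu_{A_i}-\mu_{A_i'}$ satisfies $\|\hat g\|_\infty\le\eta$ and $|D|=|E|=s$. By~\eqref{eq:parseval} and~\eqref{eq:flat},
\[
|\langle1_R,g*\mu_D*\mu_E\rangle|=|\langle1_R*\mu_{-E},\,g*\mu_D\rangle|\le2p\sqrt N\cdot\frac{\eta}{\sqrt s}=\frac p{10H}.
\]
Hence $\langle1_R,f\rangle\ge p/(5H)>0$, so $S$ meets $A_1+A_2+A_3$.

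For the bound on $f_3(\Gamma)$, take $p=n^{-1/2}(\log n)^{5/2}$, so that $s=O(n^{1/2}(\log n)^{3/2})$. Fix a set $S$ with the above property and $|S|\le2pn$. Take $S'$ from Lemma~\ref{lem:hit} with $k=3$, $m=s$, and $\delta=1/2$. Then $F=S\cup S'$ has size $O(n^{1/2}(\log n)^{5/2})$. If $3A=\Gamma\setminus F$, then $|A|<s$ because $3A$ avoids $S$. So $3A$ meets $S'$, a contradiction.
\end{proof}

To see that the bound on $\alpha_k$ is nearly optimal, suppose that $pn\to\infty$ and $p\le1/(8k)$, and take $V$ from Lemma~\ref{lem:V} with $v=1/(8kp)$. With high probability $|S|\le2pn$, and then $|S-kV|\le n/2$. So some translate of $kV$ avoids $S$, and $\alpha_k\ge1/(8kp)$.

\section{Concluding Remarks}\label{sec:con}

Several gaps remain. For $k=2$ and $k=4$, our bounds differ by a factor $\exp(O(\sqrt{\log n\log\log n}))$, so we have not proved the sharper estimate $f_2(\ZZ_p)=\widetilde\Theta(p^{1/2})$. A polylogarithmic loss in Proposition~\ref{prop:hitting} would settle both cases up to logarithmic factors. Such a loss would follow from the case $k=2$ of Theorem~\ref{thm:ind}, but our proof of that theorem needs three summands.

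We do not know the exponent for any $k\ge5$. For $k=5$, Theorem~\ref{thm:main} places it between $1/3$ and $3/7$. For large $k$, the two exponents in Theorem~\ref{thm:large} differ by a factor of order $\log\log k$. This factor arises because the covering step in Lemma~\ref{lem:small} discards a fraction $O(1/M)$ of the summands while requiring slow growth over about $\log M$ dyadic scales. We expect that it can be removed.

\begin{conjecture}
There is an absolute constant $C$ such that $f_k(\Gamma)\le n^{C/\log k}$ for every $k\ge2$ and every abelian group $\Gamma$ of sufficiently large order $n$.
\end{conjecture}

\end{document}
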